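# A short proof that the $H^s$ Levi-Civita connection on a loop space is pseudodifferential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maeda, Rosenberg and Torres-Ardila showed that for $s>\frac12$ the $H^s$ metric on a loop space has a Levi-Civita connection whose connection form takes values in pseudodifferential operators of order zero. We give a short proof. In a Floquet frame, $(1+\Delta)^s$ is an explicit Fourier multiplier, and its covariant derivative is exactly a commutator plus a Fourier multiplier. The theorem can be read off from this identity.

## 1. The theorem

Let $M$ be a closed Riemannian $n$-manifold with curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Let $S^1=\mathbb R/2\pi\mathbb Z$ and $LM=H^r(S^1,M)$, with $r>\frac32$. For $|p|\le r$, write $H^p$ for the space of $H^p$ sections of $\gamma^*TM$. As $\gamma$ varies, these spaces form a smooth vector bundle over $LM$ [3, §2]. We complexify when convenient.

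Let $\langle\cdot,\cdot\rangle$ be the $L^2$ product for $d\theta/2\pi$. Let $\nabla$ be the covariant derivative along $\gamma$, and let $\Delta=-\nabla^2$. The $H^s$ metric is
$$\langle X,Y\rangle_s=\langle PX,Y\rangle,\qquad P=(1+\Delta)^s .$$

Let $D$ be the connection over $LM$ obtained by applying the Levi-Civita connection of $M$ at each $\theta$. In exponential coordinates, $D_Z=\delta_Z+\omega^M_Z$. Here $\delta_Z$ is the directional derivative of components, and $\omega^M_Z$ is multiplication by the Christoffel matrix $\Gamma(Z,\cdot)$. Put
$$S_Z=[D_Z,P],\qquad T_XZ=S_ZX,$$
and let $T_X^*$ be the formal $L^2$ adjoint of $T_X$. The proof will show that these operators exist. Throughout, "order $d$" means order at most $d$.

**Theorem.** *Let $r>\frac32$ and $\frac12\le s\le r-\frac12$.*

1. *The $H^s$ metric is smooth and has a unique Levi-Civita connection, namely*
$$\nabla^s_XY=D_XY+C_XY,\qquad C_X=\tfrac12P^{-1}\,(S_X+T_X-T_X^*). \tag{1}$$
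*The tensor $C$ is a smooth field of bounded bilinear maps $H^{r-1}\times H^{r-1}\to H^r$.*
2. *In exponential coordinates, the connection form is $\omega^s_X=\omega^M_X+C_X$.*
3. *$C_X$ is a pseudodifferential operator (ΨDO) of order $-1$. Hence $\omega^s_X$ is a ΨDO of order $0$.*

Part 3 has its usual meaning when $\gamma$ and $X$ are smooth. In that case $C_X$ is a sum of classical ΨDOs of orders $-1$ and $-1-2s$. For $\gamma\in H^r$ and $X\in H^{r-1}$, even $\omega_X^M$ has a symbol of only finite smoothness. Part 3 then means that any prescribed finite set of symbol estimates holds once $r$ is large enough.

### Previous results

For $s>\frac12$ and $r\gg s$, this is the main theorem of Maeda, Rosenberg and Torres-Ardila [7, Theorem 2.12]. They write $s'$ for $r$, and $[D_Y,(1+\Delta)^s]X^*$ for $T_X^*Y$. They take $H^{r-1}$ rather than $H^r$ as the tangent space. They also assert existence in the "strong sense", meaning that $\nabla^s_XY$ lies in $H^{r-1}$, as $D_XY$ does [7, Remarks 2.1 and 2.6]. The mapping property in part 1 gives this for either choice of tangent space.

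The proof in [7] is the only one I know. It constructs $P$ by Seeley's resolvent calculus and differentiates a contour integral for $\operatorname{Re}s<0$. It then builds a symbol expansion for the derivative and passes to positive $s$ by inversion. A separate argument treats the dependence on $Z$, using oscillatory integrals, reduction of an amplitude to a symbol, and a cancellation in normal coordinates [7, §2.2 and Lemma 2.11].

Freed [6] had earlier treated invariant metrics on loop groups. For the related reparametrization-invariant metrics on immersions, Bauer, Harms and Michor [3] proved smoothness of the geodesic spray, using the perturbation theory of sectorial operators developed in [1]. Those results concern Sobolev mapping properties rather than the ΨDO property.

### What is new

The contribution is the proof. One exact identity, Lemma 2, replaces both of the symbol computations above. The only functional calculus needed is that of Hermitian $n\times n$ matrices. The proof also gives smoothness in $\gamma$, the endpoint $s=\frac12$, and the explicit condition $s\le r-\frac12$ for existence. Section 4, which is not needed for the Theorem, derives a closed formula for the connection for non-integer $s$ as well.

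The frame we use is Floquet's [5]. Morava [8] and Stacey [10] used holonomy in this way to study the tangent bundle of $LM$. Bauer, Bruveris and Kolev [2] made a similar reduction to Fourier multipliers for curves in $\mathbb R^d$, using constant-speed parametrization.

## 2. Standard facts

We use three standard facts, and no result of [7].

**(A)** $D$ is torsion free, is compatible with the pointwise inner product, and satisfies
$$[D_Z,\nabla]=B_Z,\qquad B_Z:=R(Z,\dot\gamma).$$
These are the usual rules for covariant derivatives along a parametrized surface $(t,\theta)\mapsto\gamma_t(\theta)$ [4, Chapters 2–4]. They involve only one $\theta$-derivative, so they hold for loops in $H^r\subset C^1$.

**(B)** If $m>\frac12$ and $|p|\le m$, then multiplication $H^m\times H^p\to H^p$ is bounded [1, Theorem 2.4]. Equivalently, $\int uvw\,d\theta$ is bounded on $H^m\times H^p\times H^{-p}$.

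**(C)** If $g(\xi)$ is a classical matrix symbol of order $d$, then the Fourier multiplier $\hat u(k)\mapsto g(k)\hat u(k)$ is a classical ΨDO of order $d$ on $S^1$. Orders of classical ΨDOs add under composition and are preserved by adjoints. If $Q$ has order $d$ and scalar principal symbol, and $K$ is a smooth matrix function, then $[K,Q]$ has order $d-1$. These operations are continuous in the symbol seminorms. See [9] for the calculus in terms of Fourier series.

## 3. Proof of the Theorem

### Step 1. A frame in which $P$ is a Fourier multiplier

**Lemma 1.** *Near any given loop there is a unitary $H^r$ frame of $\gamma^*TM\otimes\mathbb C$, depending smoothly on $\gamma$, in which*
$$\nabla=\partial_\theta+ia .$$
*The matrix $a=a(\gamma)$ is Hermitian, independent of $\theta$, and smooth in $\gamma$. The eigenvalues of $\operatorname{ad}a=[a,\cdot\,]$ lie in $(-1,1)$. If $\gamma$ is smooth, the frame is smooth in $\theta$.*

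*Proof.* Take a smooth unitary frame along a nearby smooth loop, and carry it to $\gamma$ by parallel transport along short geodesics. In this frame $\nabla=\partial_\theta+A$, where $A\in H^{r-1}$ is skew-Hermitian and smooth in $\gamma$.

Let $U$ be the unitary solution on $\mathbb R$ of $U'+AU=0$ with $U(0)=1$. Then $U(\theta+2\pi)=U(\theta)U(2\pi)$. On any compact interval containing $0$, the map $U\mapsto(U'+AU,U(0))$ is an isomorphism $H^r\to H^{r-1}\times\mathbb C^{n\times n}$ that is affine in $A$. So $U\in H^r$ depends smoothly on $\gamma$.

Choose a branch of the logarithm whose cut is a ray missing the spectrum of $U(2\pi)$ at the given loop. For nearby loops this gives $U(2\pi)=e^{-2\pi ia}$, where $a$ is Hermitian, is smooth in $\gamma$, and has spectrum in an open interval of length $1$. The eigenvalues of $\operatorname{ad}a$ are differences of eigenvalues of $a$, so they lie in $(-1,1)$.

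Finally, $V(\theta)=U(\theta)e^{i\theta a}$ is unitary and periodic, and $V^{-1}(\partial_\theta+A)V=\partial_\theta+ia$. ∎

We work in this frame from now on. All estimates are locally uniform in $\gamma$. Put $f(x)=(1+x^2)^s$. Then
$$\widehat{PX}(k)=f(k+a)\hat X(k).$$

For real $\xi\neq0$ we have
$$f(\xi+a)=|\xi|^{2s}\phi(1/\xi,a),\qquad \phi(t,a)=\big(t^2+(1+ta)^2\big)^s .$$
The matrix $t^2+(1+ta)^2$ is always positive definite, so $\phi^{\pm1}$ is smooth. Also $\phi(0,a)=1$. Taylor expansion at $t=0$ therefore shows that $f(\xi+a)^{\pm1}$ is a classical symbol of order $\pm2s$ with scalar principal part, depending smoothly on $a$. It also shows that
$$f(\xi+a)-f(\xi)\ \text{ and all its $a$-derivatives are classical symbols of order }2s-1. \tag{2}$$

In particular, $P:H^r\to H^{r-2s}$ is an isomorphism depending smoothly on $\gamma$. So the metric is smooth and $S_Z$ is well defined.

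### Step 2. The identity

Write $df_b$ for the derivative of the matrix function $f$ at a Hermitian matrix $b$, extended complex linearly. With $B=B_Z$, define a matrix function $K_Z$ and a Fourier multiplier $F_Z$ by
$$K_Z(\theta)=\sum_{k\ne0}i\,(k+\operatorname{ad}a)^{-1}\hat B(k)\,e^{ik\theta},\qquad \widehat{F_ZX}(k)=df_{k+a}\big(-i\hat B(0)\big)\,\hat X(k).$$
The inverses exist by Lemma 1.

**Lemma 2.** $\quad S_Z=[K_Z,P]+F_Z.$

*Proof.* In our frame $D_Z=\delta_Z+\kappa$, where $\kappa(\theta)$ is a skew-Hermitian matrix function. Let $c=\hat\kappa(0)$. By (A),
$$B=[\delta_Z+\kappa,\ \partial_\theta+ia]=i\,\delta_Za-\kappa'-i[a,\kappa].$$
The nonzero Fourier modes of this equation say that $\kappa-c=K_Z$. The zero mode says that $\delta_Za+[c,a]=-i\hat B(0)$. Thus
$$S_Z=\delta_ZP+[\kappa,P]=[K_Z,P]+\big(\delta_ZP+[c,P]\big).$$

Differentiating $e^{tc}f(b)e^{-tc}=f(e^{tc}be^{-tc})$ at $t=0$ gives $[c,f(b)]=df_b([c,b])$. So $\delta_ZP+[c,P]$ is the multiplier $df_{k+a}(\delta_Za+[c,a])$, which is $F_Z$. ∎

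### Step 3. Existence: parts 1 and 2

Put $m=r-1$, $d=2s-1$ and $p=d-m$. The hypotheses give $m>\frac12$, $d\ge0$ and $|p|\le m$. Define
$$\tau(Z,X,Y)=\langle S_ZX,Y\rangle .$$

**Lemma 3.** *The form $\tau$ extends boundedly to the case where any one argument lies in $H^p$ and the other two lie in $H^m$. Each of these extensions depends smoothly on $\gamma$.*

*Proof.* By Lemma 2, the $(k,l)$ block of $S_Z$ in the Fourier basis is
$$\hat K_Z(k-l)f(l+a)-f(k+a)\hat K_Z(k-l)\quad(k\ne l),\qquad df_{k+a}(-i\hat B(0))\quad(k=l).$$
Let $w_k=(1+k^2)^{d/2}$. We have three bounds:

- $|\hat K_Z(j)|\lesssim|\hat B(j)|/|j|$, by definition;
- $f(k+a)=f(k)+O(w_k)$ and $df_{k+a}=O(w_k)$, by (2);
- $|f(k)-f(l)|\lesssim|k-l|(w_k+w_l)$, by the mean value theorem, since $d\geq 0$.

Hence every block is $O\big((w_k+w_l)\,|\hat B(k-l)|\big)$.

Let $J$ be the multiplier $w_k$. Let $u^+$ denote the scalar distribution with Fourier coefficients $|\hat u(k)|$; it has the same Sobolev norms as $u$. Then
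$$|\tau(Z,X,Y)|\lesssim\langle B^+JX^+,Y^+\rangle+\langle B^+X^+,JY^+\rangle .$$

The coefficient $\rho=R(\cdot,\dot\gamma)$ lies in $H^m$. So by (B), the map $Z\mapsto B=\rho Z$ is bounded on $H^m$ and on $H^p$. Also, $J$ maps $H^m$ to $H^{-p}$ and $H^p$ to $H^{-m}$. Each term on the right is therefore the integral of a product of three factors whose Sobolev orders are $(m,p,-p)$ or $(m,m,-m)$, in some order. By (B), it is bounded.

For fixed $B$, every $a$-derivative of the blocks obeys the same bound. This follows from (2) and the fact that the $a$-derivatives of $(j+\operatorname{ad}a)^{-1}$ are $O(1/|j|)$. So $\tau$ is smooth in $a$, and it is bounded and linear in $\rho\in H^m$. Both $a$ and $\rho$ are smooth in $\gamma$. ∎

By Lemma 3 and duality, $S_XY$, $T_XY$ and $T_X^*Y$ define smooth fields of bounded bilinear maps $H^m\times H^m\to H^{-p}=H^{r-2s}$. Applying $P^{-1}$, we see that (1) defines a smooth field $C:H^{r-1}\times H^{r-1}\to H^r$.

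By (A), real vector fields satisfy
$$Z\langle X,Y\rangle_s=\langle D_ZX,Y\rangle_s+\langle X,D_ZY\rangle_s+\tau(Z,X,Y).$$
In particular, $\tau$ is symmetric in its last two arguments. Since $D$ is torsion free, a connection $D+\tilde C$ is torsion free and metric if and only if
$$\tilde C_XY=\tilde C_YX\quad\text{and}\quad\langle\tilde C_ZX,Y\rangle_s+\langle X,\tilde C_ZY\rangle_s=\tau(Z,X,Y).$$
By the usual cyclic sum, these two conditions are equivalent to
$$2\langle\tilde C_XY,Z\rangle_s=\tau(X,Y,Z)+\tau(Y,X,Z)-\tau(Z,X,Y)=\big\langle(S_X+T_X-T_X^*)Y,\,Z\big\rangle .$$
This says exactly that $\tilde C=C$, which proves part 1. Part 2 follows because $D_X=\delta_X+\omega^M_X$ in exponential coordinates.

### Step 4. Orders: part 3

Let $\gamma$ and $X$ be smooth. By (C) and (2), $S_X=[K_X,P]+F_X$ is a classical ΨDO of order $2s-1$.

Read as an operator in $Z$, Lemma 2 says
$$T_XZ=K_Z(PX)-P(K_ZX)+F_ZX .$$
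The map $Z\mapsto K_Z$ is multiplication by $\rho$ followed by a classical multiplier of order $-1$. Since $X$ and $PX$ are smooth, the first two terms are classical ΨDOs in $Z$ of orders $-1$ and $2s-1$. The third term depends on $Z$ only through $\int\rho Z\,d\theta$ and has smooth values, so it is a smoothing operator.

By (C), the adjoint $T_X^*$ has a decomposition of the same kind. Since $P^{-1}$ is classical of order $-2s$, formula (1) shows that $C_X$ is a sum of classical ΨDOs of orders $-1$ and $-1-2s$.

It remains to treat finite regularity. For fixed $a$, the formulas above express $C_X$ as a real-bilinear function of arbitrary smooth $\rho$ and $X$. By the continuity in (C), each order $-1$ seminorm of the symbol $e^{-ik\theta}C_Xe^{ik\theta}$ is $O(\|\rho\|_{C^N}\|X\|_{C^N})$, where $N$ depends only on $s$ and the seminorm. Now approximate $\rho,X\in H^{r-1}$ by smooth functions. The operators converge by the estimate in Lemma 3, so the bound persists whenever $H^{r-1}\subset C^N$. This completes the proof of the Theorem. ∎

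## 4. Complement: explicit formulas

In this section the loop and the vector fields are smooth and real.

For a positive integer $s$, apply (A) and the Leibniz rule to $P=(1-\nabla^2)^s$. Then integrate by parts, using the curvature symmetry
$$\langle R(Z,\dot\gamma)U,V\rangle=-\langle Z,R(U,V)\dot\gamma\rangle. \tag{3}$$
This gives
$$S_ZX=\sum_{k=1}^s(-1)^k\binom sk\sum_{j+l=2k-1}\nabla^j\big(R(Z,\dot\gamma)\nabla^lX\big),$$
$$T_X^*Y=\sum_{k=1}^s(-1)^k\binom sk\sum_{j+l=2k-1}(-1)^{j+1}R(\nabla^lX,\nabla^jY)\dot\gamma .$$
Inserting these in (1) recovers [7, Theorems 2.2 and 2.10]. (The last sum in Theorem 2.10 there should carry the factor $-\frac12$ from (1), as comparison with Theorem 2.2 confirms.)

Lemma 2 also gives a frame-independent formula for every $s$ in our range. On any tensor bundle along $\gamma$, let $\Pi$ be the $L^2$ projection onto the parallel sections. Let $G$ be $\nabla^{-1}$ on their orthogonal complement and $0$ on them. Put $P'=-2s\nabla(1+\Delta)^{s-1}$ and $R(U\otimes V)=R(U,V)$.

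**Proposition.**
$$S_Z=[P,\,GB_Z]+(\Pi B_Z)P',$$
$$T_X^*Y=R\Big(G(X\otimes PY-PX\otimes Y)-\Pi(P'X\otimes Y)\Big)\dot\gamma .$$

*Proof.* On the $k$th Fourier coefficient of an endomorphism, $\nabla$ acts as $i(k+\operatorname{ad}a)$. Hence $GB=-K_Z+h$, where $h=G\hat B(0)$ is a constant skew-Hermitian matrix. Moreover $\hat B(0)=i[a,h]+\Pi B$, and $\Pi B$ is constant and commutes with $a$. Therefore
$$df_{k+a}\big(-i\hat B(0)\big)=[f(k+a),h]-i(\Pi B)f'(k+a).$$
This says $F_Z=[P,h]+(\Pi B)P'$, and Lemma 2 gives the first formula.

For the second, pair endomorphisms with tensors by $\langle E,U\otimes V\rangle=\langle EU,V\rangle$. The first formula gives
$$\langle S_ZX,Y\rangle=\langle GB,\ X\otimes PY-PX\otimes Y\rangle+\langle\Pi B,\ P'X\otimes Y\rangle .$$
Now use $G^*=-G$, $\Pi^*=\Pi$ and (3). ∎

## References

1. M. Bauer, M. Bruveris, P. Harms, P. W. Michor, *Smooth perturbations of the functional calculus and applications to Riemannian geometry on spaces of metrics*, Comm. Math. Phys. 389 (2022); arXiv:1810.03169.
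2. M. Bauer, M. Bruveris, B. Kolev, *Fractional Sobolev metrics on spaces of immersed curves*, Calc. Var. Partial Differential Equations 57 (2018), Art. 27; arXiv:1703.03323.
3. M. Bauer, P. Harms, P. W. Michor, *Fractional Sobolev metrics on spaces of immersions*, Calc. Var. Partial Differential Equations 59 (2020); arXiv:1909.08657.
4. M. P. do Carmo, *Riemannian Geometry*, Birkhäuser, 1992.
5. G. Floquet, *Sur les équations différentielles linéaires à coefficients périodiques*, Ann. Sci. École Norm. Sup. (2) 12 (1883), 47–88.
6. D. S. Freed, *The geometry of loop groups*, J. Differential Geom. 28 (1988), 223–276.
7. Y. Maeda, S. Rosenberg, F. Torres-Ardila, *The geometry of loop spaces I: $H^s$-Riemannian metrics*, Internat. J. Math. 26 (2015), 1540002; arXiv:1405.4231. Numbering follows the arXiv version.
8. J. Morava, *The tangent bundle of an almost-complex free loopspace*, arXiv:math/0109085.
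9. M. Ruzhansky, V. Turunen, *Quantization of pseudo-differential operators on the torus*, J. Fourier Anal. Appl. 16 (2010); arXiv:0805.2892.
10. A. Stacey, *The geometry of the loop space and a construction of a Dirac operator*, arXiv:math/0505077.
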